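\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\BZ}{\mathbb B}
\newcommand{\ls}{\lesssim}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Asymptotic stability of the Abrikosov lattice]{Global existence and asymptotic stability for the Ginzburg--Landau model near the Abrikosov vortex lattice}
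\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the time-dependent Ginzburg--Landau equations of superconductivity in two and three dimensions. For every type II superconductor and all magnetic fields slightly below the upper critical one, we prove that the triangular Abrikosov vortex lattice is asymptotically stable under arbitrary small $H^1$ perturbations. Localized perturbations decay at the rate of the heat equation. The earlier stability theorem, due to Sigal and Tzaneteas, is two-dimensional and assumes a parity condition on the perturbation, together with two sign conditions that were checked numerically. We remove all of these assumptions. For lattices of other shapes, we show that a single explicit condition on a theta series implies stability.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

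A magnetic field enters a type II superconductor along quantized vortex lines. Abrikosov \cite{Abr} predicted from the Ginzburg--Landau equations that these lines form a periodic lattice, and the triangular lattice is the one commonly observed. Such solutions were constructed rigorously near the upper critical field in \cite{Odeh,BGT,TS}. The energetic optimality of the triangular arrangement has received much attention recently, see for instance \cite{DS,OAI,Ratio,Rigid}. A different question is whether the lattice is dynamically stable: if finitely many vortices are slightly displaced, does the pattern recover?

The standard dynamics is the model of Schmid \cite{Sch} and Gor'kov and Eliashberg \cite{GE}:
\begin{equation}\label{GL}
\begin{split}
&\chi(\pa_t+i\Phi)\Psi=\Delta_A\Psi+\lambda\Psi-\kappa^2|\Psi|^2\Psi,\\
&\sigma(\pa_tA+\nabla\Phi)=-\curl^*\curl A+\im(\bar\Psi\nabla_A\Psi).
\end{split}
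\end{equation}
Here $x\in\R^d$ with $d=2,3$, $\Psi$ is the complex order parameter, $A$ and $\Phi$ are the magnetic and electric potentials, and $\nabla_A=\nabla-iA$. We take $\chi>0$ and a symmetric positive definite conductivity matrix $\sigma$, both constant. The material is of type II when $\kappa>1/\sqrt2$. The usual normalization is $\lambda=\kappa^2$, with a mean magnetic field $b$. We have rescaled the variables so that the mean field is $1$ and $\lambda=\kappa^2/b$. Thus fields slightly below the upper critical value $b=\kappa^2$ correspond to $\lambda$ slightly above $1$. The system is invariant under the gauge transformations $(\Psi,A,\Phi)\mapsto(e^{i\theta}\Psi,A+\nabla\theta,\Phi-\pa_t\theta)$.

Let $\Lambda\subset\R^2$ be a lattice whose cell has area $2\pi$. For $\kappa>1/\sqrt2$ and small $\lambda-1>0$, a steady state $u_s=(\psi,a)$ with one vortex in each cell of $\Lambda$ bifurcates from the normal state, see Lemma \ref{lem_exist}. When $d=3$ we extend it independently of $x_3$, so that it describes parallel vortex lines. Our first main result concerns the triangular case. All Sobolev norms are covariant.

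\begin{theorem}\label{main1}
Let $\kappa>1/\sqrt2$ and let $\Lambda$ be triangular. There exists $\lambda_*>1$ such that the following holds for $1<\lambda<\lambda_*$, $d=2,3$, and all $\chi$ and $\sigma$. If $v_0\in H^1(\R^d)$ and $\|v_0\|_{H^{d-2}}$ is sufficiently small, then \eqref{GL} has, in the gauge \eqref{gauge}, a unique global solution $(\Psi,A)=u_s+v$ with $v(0)=v_0$. It satisfies
\[
\sup_{t\ge0}\|v(t)\|_{H^1}\le C\|v_0\|_{H^1}\quad\text{and}\quad\lim_{t\to\infty}\|v(t)\|_{H^m}=0\quad\text{for every }m\ge0.
\]
If in addition $v_0\in L^p$ with $1\le p<2$, then $\|v(t)\|_{H^m}=O\big(t^{-\frac d2(\frac1p-\frac12)}\big)$ as $t\to\infty$.
\end{theorem}

For a lattice of general shape, let $\Lambda^*$ be the dual lattice and $\BZ$ its closed Voronoi cell centered at the origin. We set
\begin{equation}\label{gamma}
\begin{gathered}
\beta_1(k)=\sum_{K\in\Lambda^*}e^{-|k+K|^2/2},\qquad\beta_2(k)=\sum_{K\in\Lambda^*}e^{-|k+K|^2/2+ik\times K},\qquad\beta=\beta_1(0),\\
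\gamma(k)=2\beta_1(k)-\beta-|\beta_2(k)|.
\end{gathered}
\end{equation}
The function $\gamma$ is the one introduced in \cite{ST2}. Our second main result shows that it alone is enough to guarantee stability.

\begin{theorem}\label{main2}
The conclusions of Theorem \ref{main1} hold for every lattice $\Lambda$ such that
\begin{equation}\label{cond}
\inf_{k\in\BZ\setminus\{0\}}\frac{\gamma(k)}{|k|^4}>0.
\end{equation}
The triangular lattice, and all lattices close enough to it, satisfy \eqref{cond}.
\end{theorem}

\begin{remark}
By \cite{ST2}, the Hessian of the energy has negative spectrum near the upper critical field if $\kappa<1/\sqrt2$ or if $\gamma$ takes a negative value. Hence our hypotheses leave out only borderline cases. We do not treat complex $\chi$. For fields far from the critical one, Theorems \ref{thm_global} and \ref{thm_decay} still apply, but under a coercivity hypothesis that we do not verify there.
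\end{remark}

The closest earlier results are those of Sigal and Tzaneteas. In \cite{ST1} they proved stability under perturbations with the periodicity of the lattice. In \cite{ST2} they considered $H^1$ perturbations in the plane that respect the parity condition $(\Psi(-x),-A(-x))=(\Psi(x),A(x))$, and left wider classes for future work. They obtained asymptotic stability provided that $\gamma$ and a second function $\eta(\Lambda,\kappa)$ are positive. For the triangular lattice both signs rest on numerical computation. Germain, Schwinte and Thomann \cite{GST} proved linear stability for the Hamiltonian lowest Landau level equation under perturbations that are periodic in one direction. General theories for doubly periodic waves of parabolic systems, which assume spectral stability, are developed in \cite{MR,RW}. As far as we know, Theorem \ref{main1} is the first unconditional asymptotic stability theorem for a vortex lattice of \eqref{GL} under nonperiodic perturbations, and the first that allows the vortex lines to bend. In the plane, it requires smallness only in $L^2$.

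The nonlinear argument comes from the work of Choi, Kang and Lee \cite{CKL} on the Toner--Tu model of flocking. Their ordered state breaks a continuous symmetry, so that a perturbation $u$ has a damped component $\bar u$ and components that only diffuse. The equation has quadratic terms without derivatives, which the diffusive decay alone cannot control in the plane. However, these terms enter the $L^2$ estimate only through $\int\bar u|u|^2\,dx\ls\|u\|_{H^{d-2}}\|\bar u\|_{L^2}\|\nabla u\|_{L^2}$, and the dissipation absorbs this. We write the perturbation of the vortex lattice as a slowly varying displacement $U$ of the vortices plus a remainder $w$, which plays the role of $\bar u$. The only cubic term without a damped factor or a derivative has the form $\int c(x)U_iU_jU_l\,dx$. It vanishes because the \emph{lattice} is centrally symmetric, whatever the perturbation is.

It remains to show that the Hessian controls $\nabla U$ and $w$. This is delicate. If $\e$ is the amplitude of $\psi$, the shear modulus is only of order $\e^4$, as is known in physics \cite{Lab}, and the limits $\e\to0$ and $k\to0$ of the lowest spectral band do not commute. We avoid expanding eigenvalues. Instead, we derive from Bogomolny's identity \cite{Bog} an exact formula for the Hessian in which $U$ appears only through $\nabla U$, and in which one can let $\e\to0$ uniformly in $k$.

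\subsubsection*{Notations}
We write $\|\cdot\|$ for the $L^2$ norm and $\la\cdot,\cdot\ra$ for the real $L^2$ inner product. The mean of a $\Lambda$-periodic function is $\av(f)$. For $k,K\in\R^2$ we put $k^\perp=(-k_2,k_1)$, $k\times K=k^\perp\cdot K$, and $k_c=k_1+ik_2$. Likewise $\nabla^\perp=(-\pa_2,\pa_1)$ and $\pa_c=\pa_1+i\pa_2$. Repeated indices are summed over $\{1,2\}$. The Sobolev norms of an order parameter are defined with $\nabla_{a_0}$, where $a_0=x^\perp/2$. The notation $f\ls g$ means $f\le Cg$ with $C$ independent of $t$ and of the functions being estimated.

\subsubsection*{Outline of the paper}
Section \ref{sec_pre} collects some inequalities, recalls the construction of the lattice, and derives the equation for the perturbation. Section \ref{sec_coer} establishes the coercivity of the Hessian. Section \ref{sec_cauchy} treats the nonlinear problem and completes the proofs of Theorems \ref{main1} and \ref{main2}.

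\section{Preliminaries}\label{sec_pre}

\subsection{Useful inequalities}
Since the cell has area $2\pi$, we have $\Lambda^*=\Lambda^\perp$. Let $\ell$ be the length of the shortest nonzero vector of $\Lambda^*$. The magnetic translations
\[
\mathsf t_k\zeta(x)=e^{ik\cdot x/2}\zeta(x+k^\perp)
\]
commute with $\nabla_{a_0}$ and satisfy $\mathsf t_k\mathsf t_K=e^{ik\times K/2}\mathsf t_{k+K}$. Put $\omega_K=1$ for $K\in2\Lambda^*$ and $\omega_K=-1$ for the other $K\in\Lambda^*$. Then $K\mapsto\omega_K\mathsf t_K$ is a representation of $\Lambda^*$, and we call its fixed functions \emph{gauge-periodic}. A pair $(\xi,\alpha)$ is called periodic if $\xi$ is gauge-periodic and $\alpha$ is $\Lambda$-periodic. When $d=3$, periodic objects are independent of $x_3$.

Every $f\in L^2$ has a Bloch decomposition
\[
f=(2\pi)^{-d/2}\int e^{ik\cdot x}f_k\,dk,\qquad\|f\|^2=\int\av|f_k|^2\,dk.
\]
Here $k$ ranges over $\BZ$ or $\BZ\times\R$, and $f_k$ is gauge-periodic if $f$ is an order parameter and $\Lambda$-periodic otherwise. For $0<\delta\le\ell/4$, let $\Pi_\delta$ be the projection obtained by restricting to $|k|\le\delta$. It commutes with every operator invariant under the translations of the lattice. This includes real-linear operators, because the ball is symmetric.

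We call $f\in L^2$ \emph{slow} if its Fourier transform is supported in $\{|k|\le\ell/4\}$, and denote by $P$ the orthogonal projection onto slow functions.

\begin{lemma}\label{lem_ineq}
Let $d=2,3$. Then the following holds.
\begin{itemize}
\item[(i)] If $c$ is smooth and $\Lambda$-periodic and $f_1,f_2,f_3$ are slow, then $P(cf_1)=\av(c)f_1$ and
\[
\int c\,f_1\cdots f_n\,dx=\av(c)\int f_1\cdots f_n\,dx\quad\text{for }n=2,3.
\]
In particular, these integrals vanish if $c$ is odd.
\item[(ii)] We have $\|f\|_{L^4}^2\ls\|f\|_{H^{d-2}}\|\nabla f\|$, also with covariant derivatives.
\item[(iii)] If $\psi\not\equiv0$ is smooth and gauge-periodic, then $\|\theta\|\ls\|\nabla\theta\|+\|\psi\theta\|$.
\item[(iv)] If $f=\Pi_\delta f$, then $\|f\|_{L^\infty}\ls\delta^{d/2}\|f\|_{H^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the nonzero frequencies of $c$ have length at least $\ell$, while those of the products have length at most $3\ell/4$. Item (ii) is Ladyzhenskaya's inequality for $d=2$, and follows from $\|f\|_{L^4}^2\le\|f\|_{L^3}\|f\|_{L^6}$ for $d=3$. The covariant version uses $|\nabla|f||\le|\nabla_{a_0}f|$. Item (iii) is Poincar\'e's inequality on each cell. For (iv), apply Sobolev's inequality on a cell to $f_k$, and then the Cauchy--Schwarz inequality in $k$.
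\end{proof}

\subsection{The Abrikosov lattice}
By an \emph{Abrikosov lattice} we mean a smooth steady state $u_s=(\psi,a)$ of \eqref{GL} in $\R^2$, with $\Phi=0$ and $\psi\not\equiv0$, such that $(\psi,a-a_0)$ is periodic and odd in $x$. We write $B=\curl a$.

Let $D_A=\nabla_{A,1}+i\nabla_{A,2}$ and $D=D_{a_0}$. Then
\begin{equation}\label{bogo}
|\nabla_A\Psi|^2=|D_A\Psi|^2+|\Psi|^2\curl A+\curl\im(\bar\Psi\nabla_A\Psi),
\end{equation}
as well as $D^*D=-\Delta_{a_0}-1$ and $DD^*=D^*D+2$. We use the following classical description of the lowest Landau level $\ker D$, see e.g. \cite{ABN,TS}. The gauge-periodic solutions of $D\phi=0$ form a complex line, spanned by an odd theta function $\phi_0$. We normalize it by $\av|\phi_0|^2=1$. The solutions $\zeta$ of $D\zeta=0$ for which $e^{-ik\cdot x}\zeta$ is gauge-periodic are then the multiples of $\phi_k=\mathsf t_k\phi_0$.

The next lemma recovers the theta series of \cite{ST2} in our normalization.

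\begin{lemma}\label{lem_theta}
We have $\av(|\phi_0|^2|\phi_k|^2)=\beta_1(k)$, $\av(\bar\phi_0^2\phi_k\phi_{-k})=\beta_2(k)$, and
\begin{equation}\label{selfdual}
\sum_{K\in\Lambda^*}|K|^2e^{-|K|^2/2}=\beta.
\end{equation}
\end{lemma}

\begin{proof}
Fix $k\in\R^2$ and put $f_r=e^{-irk\cdot x}\phi_{rk}$ and $h=ik_c$. A direct computation gives
\begin{equation}\label{fr}
\pa_rf_r=k^\perp\cdot\nabla_{a_0}f_r=\tfrac12(\bar hD-hD^*)f_r,\qquad Df_r=-rhf_r.
\end{equation}
Since $D\phi_0=0$, the function $n(r)=\av(\bar\phi_0f_r)$ solves $n'=-\frac12r|k|^2n$. Hence $n(1)=e^{-|k|^2/4}$. Using this with $k+K$ in place of $k$, and noting that $\phi_{k+K}=\omega_Ke^{-ik\times K/2}\phi_k$, we find
\[
\bar\phi_0\phi_k=\sum_{K\in\Lambda^*}\omega_Ke^{ik\times K/2-|k+K|^2/4}e^{i(k+K)\cdot x}.
\]
Parseval's identity gives the first two formulas. Since $|\phi_k|=|\phi_0(\cdot+k^\perp)|$, it also gives $\beta_1(k)=\sum e^{-|K|^2/2}\cos(k\times K)$. Comparing the Laplacians at $k=0$ of the two series for $\beta_1$ yields \eqref{selfdual}.
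\end{proof}

The following is known \cite{Odeh,BGT,TS}. We include the short proof in the form that we need.

\begin{lemma}\label{lem_exist}
Let $g:=\kappa^2-\frac12>0$. For small $\e>0$ there is an Abrikosov lattice $(\e\phi,a)$ such that $(\phi,a-a_0,\lambda)$ is a smooth function of $\e^2$ up to $\e=0$, with values in $C^4\times C^4\times\R$. Moreover, $(\phi,a)=(\phi_0,a_0)$ at $\e=0$, and
\[
B=1+\tfrac12\e^2(1-|\phi_0|^2)+O(\e^4),\qquad\lambda=1+\e^2(\tfrac12+g\beta)+O(\e^4).
\]
\end{lemma}

\begin{proof}
Write $(\phi,a,\lambda)=(\phi_0,a_0,1)+\e^2(\phi',a',\lambda')$. We seek an odd periodic pair $(\phi',a')$, in a Sobolev space of high order on the cell, with $\av(\bar\phi_0\phi')=0$ and $\dv a'=0$. For now we allow $\lambda'\in\mathbb C$, and we apply the projection $\mathbb P$ onto divergence-free fields to the second equation. The steady equations become
\[
D^*D\phi'-\lambda'\phi_0+2ia'\cdot\nabla_{a_0}\phi_0+\kappa^2|\phi_0|^2\phi_0=O(\e^2),\qquad-\Delta a'-\mathbb P\im(\bar\phi_0\nabla_{a_0}\phi_0)=O(\e^2),
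\]
with right-hand sides polynomial in $\e^2$ and the unknowns. The left-hand sides form an invertible triangular affine system, so the implicit function theorem applies. Pairing the equation for $\phi$ with $\phi$ and using \eqref{bogo} gives
\[
\lambda\av|\phi|^2=\av\big(|D_a\phi|^2+B|\phi|^2+\kappa^2\e^2|\phi|^4\big).
\]
Thus $\lambda$ is real. Consequently $\dv\im(\bar\phi\nabla_a\phi)=\im(\bar\phi\Delta_a\phi)=0$, and $\mathbb P$ can be dropped. The expansion of $B$ follows from $\im(\bar\phi_0\nabla_{a_0}\phi_0)=\frac12\nabla^\perp|\phi_0|^2$, and that of $\lambda$ from the last display.
\end{proof}

\subsection{Reformulation}
The steady equations are the Euler--Lagrange equations of
\[
\frac12\int\Big(|\nabla_A\Psi|^2+|\curl A|^2-\lambda|\Psi|^2+\frac{\kappa^2}2|\Psi|^4\Big)dx.
\]
Let $u_s$ be an Abrikosov lattice and write $(\Psi,A)=u_s+v$ with $v=(\xi,\alpha)$. The energy relative to $u_s$ is $\cF=\frac12Q+\cF_3+\cF_4$, where
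\begin{align*}
Q(v)&=\int\Big(|\nabla_a\xi-i\alpha\psi|^2+2\alpha\cdot\im(\overline{\nabla_a\psi}\,\xi)+|\curl\alpha|^2+(\kappa^2|\psi|^2-\lambda)|\xi|^2+2\kappa^2(\re\bar\psi\xi)^2\Big)dx,\\
\cF_3(v)&=\int\Big(-\alpha\cdot\im(\bar\xi\nabla_a\xi)+(|\alpha|^2+\kappa^2|\xi|^2)\re(\bar\psi\xi)\Big)dx,\\
\cF_4(v)&=\int\Big(\frac12|\alpha|^2|\xi|^2+\frac{\kappa^2}4|\xi|^4\Big)dx.
\end{align*}
Let $L$ be the Hessian, so that $Q(v)=\la Lv,v\ra$. Gauge transformations and translations generate the modes
\[
G\theta=(i\theta\psi,\nabla\theta),\qquad T_j=(\nabla_{a,j}\psi,Be_j^\perp)=\pa_ju_s-Ga_j,\quad j=1,2,
\]
which satisfy $LG\theta=0$ and $LT_j=0$. The $T_j$ are periodic and even. We write $U\cdot T=U_jT_j$. The adjoint of $G$ is $G^*v=\im(\bar\psi\xi)-\dv\alpha$, and the second steady equation says that $G^*T_j=0$.

Put $M=\operatorname{diag}(\chi,\sigma)$ and $\|v\|_M^2=\la Mv,v\ra$. We fix the gauge by
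\begin{equation}\label{gauge}
\Phi=G^*Mv.
\end{equation}
This is a weighted form of the background gauge used for single vortices in \cite{GS}. It places no restriction on $v_0$. The system \eqref{GL} becomes
\begin{equation}\label{pert}
v_t=-M^{-1}\cF'(v)-G\Phi-(i\Phi\xi,0)=:-\cL v+N(v),
\end{equation}
where $\cF'$ denotes the $L^2$ gradient and
\[
\cL=M^{-1}L+GG^*M,\qquad N(v)=-M^{-1}(\cF_3'(v)+\cF_4'(v))-(i\Phi\xi,0).
\]
The operator $\cL$ is elliptic and self-adjoint for $\|\cdot\|_M$, with quadratic form
\[
\cD(v):=\la\cL v,Mv\ra=Q(v)+\|G^*Mv\|^2.
\]

By Lemma \ref{lem_ineq} (iii), $G^*MG=-\dv(\sigma\nabla\,\cdot)+\chi|\psi|^2$ is an isomorphism from $H^2$ to $L^2$. It is also invertible on periodic functions. Let $\theta_j$ be the periodic solution of $G^*MG\theta_j=-G^*MT_j$, which is odd, and set $\wt T_j=T_j+G\theta_j$. Then $\wt T_j$ is periodic and even, $G^*M\wt T_j=0$, and $\cL\wt T_j=0$. The second components of $\wt T_1,\wt T_2$ have means $e_1^\perp,e_2^\perp$. Hence the Gram matrix $\Gamma_{ij}=\av(\wt T_i\cdot\wt T_j)$, formed with the pointwise real scalar product, is invertible. We define the \emph{displacement} of $v$ by
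\[
\cU v=\Gamma^{-1}\big(P(\wt T_j\cdot v)\big)_{j=1,2}.
\]
The map $\cU$ is bounded from $L^2$ to every $H^m$. By Lemma \ref{lem_ineq} (i), $\cU(U\cdot\wt T)=U$ for slow $U$.

\subsection{Local well-posedness}
The map $N$ is a sum of quadratic and cubic terms. By Sobolev's inequalities it is smooth from $H^1$ to $H^{-1/2}$, from $H^{5/4}$ to $L^2$, and from $H^r$ to $H^{r-1}$ for $r>3/2$. In each case fewer than two derivatives are lost. The theory of semilinear equations with a sectorial linear part \cite[Chapter 3]{Hen} therefore gives the following.

\begin{theorem}\label{thm_local}
For each $r_0>0$ there exists $t_0\in(0,\frac12]$ such that, if $\|v_0\|_{H^1}\le r_0$, then \eqref{pert} has a unique mild solution $v\in C([0,t_0];H^1)$ with $v(0)=v_0$. For $t>0$ it is smooth with values in every $H^m$, and $\|v(t_0)\|_{H^m}\le C(m,r_0)\|v_0\|_{H^1}$.
\end{theorem}

\section{Coercivity of the Hessian}\label{sec_coer}

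We call an Abrikosov lattice \emph{coercive} if every $v$ in some dense subspace of $H^1(\R^2)$ can be written as
\begin{equation}\label{coer}
v=U\cdot T+w+G\theta,\qquad U\text{ slow},\quad\theta\in H^2,\quad\|\nabla U\|^2+\|w\|_{H^1}^2\ls Q(v).
\end{equation}
The goal of this section is the following theorem.

\begin{theorem}\label{thm_coer}
If $\kappa>1/\sqrt2$ and \eqref{cond} holds, then the lattice of Lemma \ref{lem_exist} is coercive for all sufficiently small $\e>0$.
\end{theorem}

Until Section \ref{sec_diss} we take $d=2$, and all constants are independent of $\e$ and $\delta$.

\subsection{An exact formula for the Hessian}
We write $v=(\e\zeta,\alpha)$ and $y=(\zeta,\alpha)$. In these variables the translation and gauge modes are
\[
\tau_j=(\nabla_{a,j}\phi,Be_j^\perp),\qquad\mathsf G\theta=(i\theta\phi,\nabla\theta).
\]
By Lemma \ref{lem_exist}, the functions
\[
q=\e^{-2}D_a\phi,\quad q_j=\nabla_{a,j}q,\quad z_j=\e^{-4}\pa_j\big(B+\tfrac12\e^2|\phi|^2\big),\quad W=\e^{-2}(B-\lambda)+\kappa^2|\phi|^2
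\]
are smooth in $\e^2$ up to $\e=0$, where $W=g(|\phi_0|^2-\beta)$. Note that $q_j$ and $z_j$ are odd. We indicate the value of $\e$ by a superscript when it matters.

Inserting \eqref{bogo} in the energy and collecting the quadratic terms, we obtain
\begin{equation}\label{QYZ}
\e^{-4}Q(v)=\e^{-2}\|Yy\|^2+\e^{-4}\|Zy\|^2+R(y),
\end{equation}
where
\begin{gather*}
Yy=D_a\zeta-i\alpha_c\phi,\qquad Zy=\curl\alpha+\e^2\re(\bar\phi\zeta),\\
R(y)=\int\Big(2g(\re\bar\phi\zeta)^2+W|\zeta|^2+2\im(\bar q\alpha_c\zeta)\Big)dx.
\end{gather*}
We denote the associated symmetric bilinear form by $R(\cdot,\cdot)$. Since $[\nabla_{a,1},\nabla_{a,2}]=-iB$, we have
\begin{equation}\label{Ytau}
Y\tau_j=\e^2q_j,\qquad Z\tau_j=\e^4z_j,\qquad Y\mathsf G\theta=i\e^2\theta q,\qquad Z\mathsf G\theta=0.
\end{equation}

Consider pairs $X=(U,y')$ with $U$ slow and $y'=(\zeta',\alpha')\in H^1$. Define
\begin{gather*}
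y(X)=U\cdot\tau+y',\qquad\tn{X}^2=\|\nabla U\|^2+\|y'\|_{H^1}^2,\\
\wt YX=(\pa_cU_j)\nabla_{a,j}\phi+Yy',\qquad\wt ZX=B\dv U+Zy',\\
J(U,y)=\la q_j,(\pa_cU_j)\zeta\ra+\la z_j,\nabla U_j\times\alpha\ra,\qquad S(X)=R(y')-2J(U,y').
\end{gather*}
The objects $\wt Y,\wt Z,S$ involve $U$ only through $\nabla U$. They are therefore bounded with respect to $\tn{\cdot}$, and they differ from their values at $\e=0$ by $O(\e^2)$ in the corresponding operator norms. By \eqref{Ytau},
\begin{equation}\label{Ysplit}
Yy(X)=\e^2U_jq_j+\wt YX,\qquad Zy(X)=\e^4U_jz_j+\wt ZX.
\end{equation}

\begin{lemma}\label{lem_exact}
If $\e>0$ and $v$ corresponds to $y(X)$, then
\begin{equation}\label{exact}
\e^{-4}Q(v)=\e^{-2}\|\wt YX\|^2+\e^{-4}\|\wt ZX\|^2+S(X).
\end{equation}
If $\wt Y^0X=0$ and $\wt Z^0X=0$, then $S^0(X)=R^0(y^0(X)-\mathsf G^0\theta)$ for every $\theta\in H^2$.
\end{lemma}

\begin{proof}
Let $y=y(X)$. By \eqref{QYZ} and \eqref{Ysplit}, formula \eqref{exact} amounts to
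\begin{equation}\label{Sform}
S(X)=R(y)+\la U_jq_j,Yy+\wt YX\ra+\la U_jz_j,Zy+\wt ZX\ra.
\end{equation}
Put $y^\sharp=U\cdot\tau+2y'$. Then $R(y)=R(y')+R(U\cdot\tau,y^\sharp)$ and
\[
Yy+\wt YX=Yy^\sharp+(\pa_cU_i)\nabla_{a,i}\phi,\qquad Zy+\wt ZX=Zy^\sharp+B\dv U.
\]
Hence the right-hand side of \eqref{Sform} is $R(y')+I+II$, with
\[
I=R(U\cdot\tau,y^\sharp)+\la U_jq_j,Yy^\sharp\ra+\la U_jz_j,Zy^\sharp\ra,\qquad II=\la U_jq_j,(\pa_cU_i)\nabla_{a,i}\phi\ra+\la U_jz_j,B\dv U\ra.
\]
We test $LT_j=0$ against $U_jy^\sharp\in W^{1,1}$. In view of \eqref{QYZ} and \eqref{Ytau}, this gives
\[
0=R(\tau_j,U_jy^\sharp)+\la q_j,Y(U_jy^\sharp)\ra+\la z_j,Z(U_jy^\sharp)\ra=I+J(U,y^\sharp).
\]
Both $II$ and $J(U,U\cdot\tau)$ are sums of integrals $\int c\,U_i\pa_lU_j\,dx$ with $c$ periodic and odd. They vanish by Lemma \ref{lem_ineq} (i). Thus $I+II=-2J(U,y')$, which proves \eqref{Sform}.

By continuity \eqref{Sform} also holds at $\e=0$, where $Yy=\wt YX$ and $Zy=\wt ZX$. If these vanish, then $S^0(X)=R^0(y^0(X))$. Finally, $Q(v-G\theta)=Q(v)$, \eqref{QYZ} and \eqref{Ytau} give, for any fixed $y\in H^1$,
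\[
R(y-\mathsf G\theta)-R(y)=2\la Yy,i\theta q\ra-\e^2\|\theta q\|^2.
\]
We take $y=y^0(X)$ and let $\e\to0$. The right-hand side tends to zero, and the proof is complete.
\end{proof}

\subsection{The lowest Landau level}

\begin{lemma}\label{lem_LLL}
Assume \eqref{cond}. If $\zeta\in L^2$ satisfies $D\zeta=0$ and $\Pi_\delta\zeta=0$, then there exist $X$ and $\theta\in H^2$, annihilated by $\Pi_\delta$, such that
\[
(\zeta,0)=y^0(X)+\mathsf G^0\theta\quad\text{and}\quad\tn{X}^2\ls R^0((\zeta,0)).
\]
\end{lemma}

\begin{proof}
The Bloch decomposition of $\zeta$ has the form $\zeta=\frac1{2\pi}\int_\BZ\hat f(k)\phi_k\,dk$. Here $\hat f$ is the Fourier transform of a function $f\in L^2$, and it is supported in $\BZ\cap\{|k|\ge\delta\}$. The functions $\beta_1,\beta_2$ are even. Writing $\beta_2=|\beta_2|e^{i\varphi}$, we get from Lemma \ref{lem_theta}
\begin{align*}
g^{-1}R^0((\zeta,0))&=\int\Big((2|\phi_0|^2-\beta)|\zeta|^2+\re\big(\bar\phi_0^2\zeta^2\big)\Big)dx\\
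&=\int_\BZ\Big((2\beta_1-\beta)|\hat f(k)|^2+\re\big(\beta_2\hat f(k)\hat f(-k)\big)\Big)dk\\
&=\int_\BZ\Big(\gamma|\hat f(k)|^2+\frac12|\beta_2|\,\big|e^{i\varphi}\hat f(k)+\overline{\hat f(-k)}\big|^2\Big)dk.
\end{align*}
By \eqref{cond}, the first term controls $\|\nabla^2f\|^2$. Near $k=0$ we have $\beta_2=\beta+O(|k|^2)$, so there the second term controls the Fourier transform of $\re f$ up to an error $O(|k|^2\hat f)$. Therefore
\[
\|\nabla^2f\|^2+\|\re f\|^2\ls R^0((\zeta,0)).
\]
By \eqref{fr}, $e^{-ik\cdot x}\phi_k=\phi_0+k^\perp\cdot\nabla_{a_0}\phi_0+O(|k|^2)$ in $C^1$ of a cell. Hence
\[
\|\zeta-f\phi_0+i\nabla^\perp f\cdot\nabla_{a_0}\phi_0\|_{H^1}\ls\|\nabla^2f\|.
\]
Take $\theta=\im f$, $U=P\nabla^\perp\theta$, and $y'=(\zeta,0)-U\cdot\tau^0-\mathsf G^0\theta$. Since $\hat f$ is supported in $\BZ$, we have $\|(1-P)\nabla\theta\|_{H^1}\ls\|\nabla^2f\|$ and $\|\re f\|_{H^2}\ls\|\re f\|$. The second component of $y'$ equals $-(1-P)\nabla\theta$. Thus $\tn{(U,y')}\ls\|\nabla^2f\|+\|\re f\|$.
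\end{proof}

We next verify \eqref{cond}. Positivity of $\gamma$ for the triangular lattice was observed numerically in \cite{ST2}, and \cite{GST} proves the corresponding statement for perturbations on a strip. The proof below covers the whole cell and needs only a few values of the exponential function.

\begin{lemma}\label{lem_tri}
For the triangular lattice, $\gamma(k)\ge0.003\,|k|^4e^{-|k|^2/2}$ on $\BZ$. Moreover, \eqref{cond} is an open condition on $\Lambda$.
\end{lemma}

\begin{proof}
Put $\varrho=|k|^2$. For any lattice, $e^{\varrho/2}\gamma=2\Theta_1-\beta e^{\varrho/2}-|\Theta_2|$, where
\[
\Theta_1=\sum_Ke^{-|K|^2/2}\cosh(k\cdot K),\qquad\Theta_2=\sum_Ke^{-|K|^2/2}\cosh(k_c\bar K_c).
\]
Near $k=0$ this expression is even in $k$ and smooth in $(k,\Lambda)$. Its constant term vanishes. So does its quadratic term, by \eqref{selfdual} and the identity $2(k\cdot K)^2=\varrho|K|^2+\re[(k_c\bar K_c)^2]$. Hence $\gamma(k)/|k|^4$ is continuous in $(|k|,k/|k|,\Lambda)$ up to $|k|=0$. This proves the openness.

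Now let $\Lambda$ be triangular, rotated so that $(\ell,0)\in\Lambda^*$. Then $\ell^2=4\pi/\sqrt3$, and $\varrho\le\varrho_*:=\ell^2/3<2.42$ on $\BZ$. The number of $K$ with $|K|^2=n\ell^2$ is $6$ for $n=1,3,4$, is $0$ for $n=2,5,6$, and is at most $6n$ in general. We have $e^{-\ell^2/2}=0.02657\ldots$ and $1<\beta<1.16$. The numbers $s_n=6\ell^ne^{-\ell^2/2}$ are
\[
s_0=0.1594\ldots,\quad s_4=8.394\ldots,\quad s_6=60.90\ldots,\quad s_8=441.8\ldots,\quad s_{10}=3205.9\ldots.
\]
Write $k_c=|k|e^{i\vartheta}$ and $c=\cos6\vartheta$.

\medskip
$\bullet$ (Lower bound for $\Theta_1$) All terms in the Taylor series of $\cosh$ are nonnegative. We keep those of order $0$ and $2$ for every $K$, and those of order $4$ to $10$ for the six shortest $K$. The averages of $\cos^n(\vartheta+j\pi/3)$ over $j$, for $n=4,6,8,10$, are
\[
\frac38,\qquad\frac{10+c}{32},\qquad\frac{35+8c}{128},\qquad\frac{126+45c}{512}.
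\]
Together with \eqref{selfdual}, this gives
\begin{align*}
2\Theta_1&\ge2\beta+\frac\beta2\varrho+\frac{s_4}{32}\varrho^2+\frac{(10+c)s_6}{16\cdot6!}\varrho^3+\frac{(35+8c)s_8}{64\cdot8!}\varrho^4+\frac{(126+45c)s_{10}}{256\cdot10!}\varrho^5\\
&\ge2\beta+\frac\beta2\varrho+0.2623\varrho^2+0.0581\varrho^3+0.0073\varrho^4+0.0005\varrho^5-0.01(1-c)\varrho^3.
\end{align*}

\medskip
$\bullet$ (Upper bound for $|\Theta_2|$) By the sixfold symmetry,
\[
\Theta_2=\sum_Ke^{-|K|^2/2}\sum_{j\ge0}\frac{(k_c\bar K_c)^{6j}}{(6j)!}=\beta+\mu e^{6i\vartheta}+\Theta_3,\qquad\mu=\frac{s_6}{720}\varrho^3,
\]
where $\Theta_3$ contains the terms with $|K|=\ell$, $j\ge2$, and those with $|K|>\ell$, $j\ge1$. Since $\ell\sqrt{\varrho_*}=4\pi/3$, we have
\[
\frac{\varrho_*^3}{\varrho^3}|\Theta_3|\le s_0\sum_{j\ge2}\frac{(4\pi/3)^{6j}}{(6j)!}+\sum_{|K|>\ell}e^{-|K|^2/2}\cosh(\sqrt{\varrho_*}|K|)\le0.0098+(0.0798+0.0066+0.0001).
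\]
The three numbers in parentheses bound the contributions of $n=3$, $n=4$, and $n\ge7$. As $\varrho_*^3>14.14$, we get $|\Theta_3|\le0.0069\varrho^3$. Next, $0.084\varrho^3\le\mu\le0.0846\varrho^3<1.2$, and so
\[
|\beta+\mu e^{6i\vartheta}|=\sqrt{(\beta+\mu)^2-2\beta\mu(1-c)}\le\beta+\mu-\frac{\beta\mu}{\beta+\mu}(1-c)\le\beta+0.0846\varrho^3-0.03(1-c)\varrho^3.
\]

\medskip
$\bullet$ (Conclusion) For $\varrho\le2.42$ we have
\[
\beta e^{\varrho/2}\le\beta+\frac\beta2\varrho+0.145\varrho^2+0.0242\varrho^3+0.0031\varrho^4+0.0004\varrho^5.
\]
Combining the three bounds, we arrive at
\[
e^{\varrho/2}\gamma\ge\varrho^2\big(0.1173-0.0576\varrho+0.0042\varrho^2+0.0001\varrho^3\big).
\]
The polynomial in parentheses decreases on $[0,2.42]$ and exceeds $0.003$ at $2.42$.
\end{proof}

\subsection{Passage to positive amplitude}

\begin{proof}[Proof of Theorem \ref{thm_coer}]
Fix $\delta\in(0,\ell/4)$. Let $\mathcal X$ be the Hilbert space of pairs $X$ annihilated by $\Pi_\delta$, with the norm $\tn{\cdot}$. All the constructions below stay in this space. We call $X,X'\in\mathcal X$ equivalent if $y^\e(X-X')=\mathsf G^\e\theta$ for some $\theta\in H^2$. Equivalence classes are closed, since $\|U\|\le\delta^{-1}\|\nabla U\|$ and $\|\theta\|_{H^2}\ls\|\mathsf G^\e\theta\|_{H^1}$.

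Given $v\in H^1$ with $\Pi_\delta v=0$, let $y$ be its rescaled form. Let $X$ be the element of least norm in the class of $(0,y)$. Since $LG=0$, formula \eqref{exact} holds for this $v$ and $X$. We construct a competitor for $X$ in three steps.

\medskip
$\bullet$ (Removing the constraints) Put $f_1=\wt Y^0X$, $f_2=\wt Z^0X$, and $E=\|f_1\|^2+\|f_2\|^2$. Define $X_1=(U_1,(\zeta_1,\alpha_1))$ by
\begin{gather*}
U_1=\nabla\Delta^{-1}Pf_2,\qquad\alpha_1=\nabla^\perp\Delta^{-1}(1-P)f_2,\\
\zeta_1=D^*(DD^*)^{-1}\big(f_1+i(\alpha_1)_c\phi_0-(\pa_cU_{1,j})\nabla_{a_0,j}\phi_0\big).
\end{gather*}
Then $\wt Y^0X_1=f_1$ and $\wt Z^0X_1=f_2$. Since $DD^*\ge2$, we have $\tn{X_1}^2\ls E\ls\tn{X}^2$.

\medskip
$\bullet$ (Using the lowest Landau level) The pair $y^0(X-X_1)$ is annihilated by $Y^0$ and $Z^0$. Its second component is thus curl-free, with Fourier transform vanishing near the origin. It therefore equals $\nabla\theta'$ with $\theta'\in H^2$. Hence $y^0(X-X_1)-\mathsf G^0\theta'=(\zeta,0)$ with $D\zeta=0$. Lemmas \ref{lem_exact} and \ref{lem_LLL} provide $X_2\in\mathcal X$ and $\theta\in H^2$ such that
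\[
\tn{X_2}^2\ls S^0(X-X_1),\qquad y^0(X_3)=\mathsf G^0\theta,\quad\text{where }X_3:=X-X_1-X_2.
\]
In particular, $\tn{X_3}\ls\tn{X}$.

\medskip
$\bullet$ (Adjusting the gauge mode) Write $X_3=(U_3,(\zeta_3,\alpha_3))$. The relation $y^0(X_3)=\mathsf G^0\theta$ reads
\[
U_3\cdot\nabla_{a_0}\phi_0-i(P\theta)\phi_0=i((1-P)\theta)\phi_0-\zeta_3,\qquad\nabla\theta=U_3^\perp+\alpha_3.
\]
The second equation gives $\|(1-P)\theta\|_{H^2}\ls\tn{X_3}$. The functions $\nabla_{a_0,1}\phi_0$ and $\nabla_{a_0,2}\phi_0=i\nabla_{a_0,1}\phi_0$ are even and nonzero, while $i\phi_0$ is odd. So these three functions are linearly independent over $\R$. Taking the $L^2$ norm of the first equation and using Lemma \ref{lem_ineq} (i), we obtain $\|U_3\|+\|P\theta\|\ls\tn{X_3}$. It follows that
\[
X_4:=(U_3,\mathsf G^\e\theta-U_3\cdot\tau^\e)\quad\text{satisfies}\quad\tn{X_4-X_3}\ls\e^2\tn{X}.
\]

\medskip
By construction, $X-X_4=X_1+X_2+(X_3-X_4)$ is equivalent to $X$. The minimality of $X$ yields
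\[
\tn{X}^2\le C_1\big(E+S^0(X-X_1)+\e^4\tn{X}^2\big).
\]
On the other hand,
\begin{gather*}
S^0(X-X_1)\le S^\e(X)+C\e^2\tn{X}^2+CE^{1/2}\tn{X},\\
E\le2\|\wt Y^\e X\|^2+2\|\wt Z^\e X\|^2+C\e^4\tn{X}^2.
\end{gather*}
By Young's inequality, for small $\e$ we get
\[
\tn{X}^2\le C_1S^\e(X)+C_2\big(\|\wt Y^\e X\|^2+\|\wt Z^\e X\|^2\big)+\tfrac12\tn{X}^2.
\]
If also $\e\le1$ and $C_2\le C_1\e^{-2}$, then \eqref{exact} gives $\tn{X}^2\le2C_1\e^{-4}Q(v)$. This is \eqref{coer}. Neither the constant nor the range of $\e$ depends on $\delta$, and the union over $\delta$ of the kernels of $\Pi_\delta$ is dense in $H^1$.
\end{proof}

\subsection{The dissipation in two and three dimensions}\label{sec_diss}
From now on, $u_s$ is any coercive Abrikosov lattice. Constants may depend on $u_s$, $\chi$ and $\sigma$.

\begin{lemma}\label{lem_diss}
Let $d=2,3$ and $v\in H^1(\R^d)$. Put $U=\cU v$ and $w=v-U\cdot\wt T$. Then $Q(v)\ge0$ and
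\begin{equation}\label{diss}
\|\nabla U\|^2+\|w\|_{H^1}^2\ls\cD(v).
\end{equation}
In particular, $\|v\|_{H^1}^2\ls\|v\|^2+\cD(v)$.
\end{lemma}

\begin{proof}
Suppose first that $v$ has a representation $v=U'\cdot T+w'+G\theta$ as in \eqref{coer}, in either dimension. Then
\[
v=U'\cdot\wt T+w''+G\theta',\qquad w''=w'+(0,\theta_j\nabla U_j'),\quad\theta'=\theta-U_j'\theta_j.
\]
Apply $G^*M$ to this identity. Since $G^*M\wt T_j=0$, we find
\[
\|\theta'\|_{H^2}\ls\|G^*MG\theta'\|\ls\|G^*Mv\|+\|\nabla U'\|+\|w''\|_{H^1}\ls\cD(v)^{1/2}.
\]
Thus $v=U'\cdot\wt T+w'''$ with $\|w'''\|_{H^1}^2\ls\cD(v)$. Now $\cU v=U'+\cU w'''$, which gives \eqref{diss}. By density, this proves the lemma for $d=2$.

It remains to establish \eqref{coer} for $d=3$. An integration by parts shows that, in either dimension,
\begin{align*}
Q(v)+\|G^*v\|^2=\int\Big(&|\nabla_a\xi|^2+|\nabla\alpha|^2+|\psi|^2|\alpha|^2+4\alpha\cdot\im(\overline{\nabla_a\psi}\,\xi)\\
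&+(\kappa^2|\psi|^2-\lambda)|\xi|^2+2\kappa^2(\re\bar\psi\xi)^2+(\im\bar\psi\xi)^2\Big)dx.
\end{align*}
Let $v_h=(\xi,\alpha_1,\alpha_2)$. For $d=3$, the right-hand side is the integral over $x_3$ of the planar form evaluated at $v_h$, plus
\[
\|\pa_3v_h\|^2+\|\nabla\alpha_3\|^2+\|\psi\alpha_3\|^2.
\]
We apply the planar estimate \eqref{diss} on each slice, with $M$ the identity, in which case $\wt T=T$. The resulting $U$ and $w$ depend linearly and $L^2$-boundedly on $v_h$, so their $x_3$-derivatives are bounded by $\|\pa_3v_h\|$. Lemma \ref{lem_ineq} (iii) controls $\alpha_3$. Hence
\[
v=U\cdot T+w,\qquad\|\nabla U\|^2+\|w\|_{H^1}^2\ls Q(v)+\|G^*v\|^2.
\]
Moving $((1-P)U)\cdot T$ into $w$ makes $U$ slow. Applying this to $v-G\theta$ with $\theta=(G^*G)^{-1}G^*v$ gives \eqref{coer}.
\end{proof}

\section{Cauchy problem near the Abrikosov lattice}\label{sec_cauchy}

Throughout this section $d=2,3$, the lattice $u_s$ is coercive, and we use the notation
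\[
U=\cU v,\qquad w=v-U\cdot\wt T,\qquad\cD=\cD(v),\qquad\nu=\|v\|_{H^{d-2}}.
\]

\subsection{Global-in-time existence of solutions}

\begin{theorem}\label{thm_global}
There exists $\delta_0>0$ such that, if $v_0\in H^1$ and $\|v_0\|_{H^{d-2}}\le\delta_0$, then \eqref{pert} has a unique global solution $v\in C([0,\infty);H^1)$. For all $t>0$,
\begin{equation}\label{bounds}
\frac d{dt}\|v\|_M^2+\cD\le0,\qquad\|v(t)\|_{H^1}\ls\|v_0\|_{H^1},\qquad t\,\cD(v(t))\ls\|v(t/2)\|^2.
\end{equation}
\end{theorem}

The next lemma is the counterpart of the estimate of $\int\bar u|u|^2\,dx$ in \cite{CKL}.

\begin{lemma}\label{lem_cubic}
For $v\in H^1$ we have
\[
\|v\|_{L^4}^2\ls\nu\cD^{1/2},\qquad|\cF_3(v)|\ls\nu\cD,\qquad0\le\cF_4(v)\ls\nu^2\cD.
\]
\end{lemma}

\begin{proof}
We have $\|U\|_{H^{d-2}}+\|w\|_{H^{d-2}}\ls\nu$. Lemma \ref{lem_ineq} (ii) and \eqref{diss} then give
\[
\|U\|_{L^4}^2+\|w\|_{L^4}^2\ls\nu\cD^{1/2}.
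\]
This proves the first and third bounds. Next, insert $v=U\cdot\wt T+w$ in $\cF_3$ and write $\cF_3(v)=I+II$. Here $I$ collects the terms that contain neither $w$ nor a derivative of $U$, so that
\[
I=\int c_{ijl}(x)U_iU_jU_l\,dx.
\]
Each coefficient $c_{ijl}$ is periodic. It is a sum of products of three factors taken from the even modes $\wt T_j$, with either one covariant derivative or one additional factor $\psi$. Since $\psi$ and $a$ are odd, $c_{ijl}$ is odd. Therefore $I=0$ by Lemma \ref{lem_ineq} (i). For the remaining terms,
\[
|II|\ls\int(|U|+|w|)^2(|\nabla U|+|w|+|\nabla w|)\,dx\ls\nu\cD,
\]
where the derivative of the first component of $w$ is covariant.
\end{proof}

\begin{lemma}\label{lem_apriori}
Let $v$ solve \eqref{pert}, and put $\cH=\cF(v)+\frac12\|\Phi\|^2$. As long as $\nu$ is sufficiently small, we have $\frac14\cD\le\cH\le\cD$ and
\[
\frac d{dt}\|v\|_M^2+\cD\le0,\qquad\frac d{dt}\cH\le C\cH^2.
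\]
\end{lemma}

\begin{proof}
Since $\cH=\frac12\cD+\cF_3+\cF_4$, the first claim follows from Lemma \ref{lem_cubic}.

\medskip
$\bullet$ ($L^2$ estimate) Pair \eqref{pert} with $Mv$. The term $(i\Phi\xi,0)$ does not contribute, and we get
\[
\frac12\frac d{dt}\|v\|_M^2+\cD=-3\cF_3-4\cF_4\le C\nu\cD\le\frac12\cD.
\]

\medskip
$\bullet$ (Energy estimate) Let $\cF'_\xi$ be the first component of $\cF'(v)$. Gauge invariance gives the pointwise identity $G^*\cF'(v)+\im(\bar\xi\cF'_\xi)=0$. Consequently,
\[
\frac d{dt}\cF=-\la\cF',M^{-1}\cF'\ra,\qquad\Phi_t+G^*MG\Phi=\im(\bar\xi\cF'_\xi)-\chi\re(\bar\psi\xi)\Phi.
\]
We pair the second equation with $\Phi$ and use Lemma \ref{lem_ineq} (iii) and Young's inequality. This yields, for some $c>0$,
\[
\frac d{dt}\cH+c\|\cF'\|^2+c\|\Phi\|_{H^1}^2\le C\|\xi\Phi\|^2\le C\|v\|_{L^4}^2\|\Phi\|_{L^4}^2.
\]
For $d=3$, the right-hand side is at most $C\nu^2\|\Phi\|_{H^1}^2$. For $d=2$, it is at most
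\[
C\nu\cD^{1/2}\|\Phi\|\|\Phi\|_{H^1}\le C\nu\big(\cD^2+\|\Phi\|_{H^1}^2\big),
\]
because $\|\Phi\|^2\le\cD$. In both cases the term $\|\Phi\|_{H^1}^2$ is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_global}]
Consider an interval on which $\nu$ is as small as Lemma \ref{lem_apriori} requires. There $\|v(t)\|^2+\int_0^t\cH\,dt'\ls\|v_0\|^2\le\delta_0^2$. For small $\delta_0$, Gr\"onwall's inequality then gives
\[
\cH(t)\le2\cH(t')\quad\text{for }0\le t'\le t.
\]
Hence $\|v(t)\|_{H^1}^2\ls\|v(t)\|^2+\cH(t)\ls\|v_0\|_{H^1}^2$. In both dimensions we have thus shown $\nu(t)\ls\nu(0)$. By continuity, the smallness of $\nu$ persists, and Theorem \ref{thm_local} extends the solution to all times. Finally,
\[
t\,\cH(t)\le4\int_{t/2}^t\cH\,dt'\ls\|v(t/2)\|^2.\qedhere
\]
\end{proof}

\subsection{Large-time behavior}
In \cite{CKL} the decay is obtained from negative Sobolev norms. Here we use Schonbek's splitting method \cite{Scho}, which also covers data in $L^1$ and data that are only in $L^2$. Let $E_\mu$ be the spectral projection of $\cL$ onto $[0,\mu]$.

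\begin{lemma}\label{lem_low}
Let $0<\mu\le4$, $1\le p\le2$, and $s=\frac d2(\frac1p-\frac12)$. Then $\|E_\mu f\|\ls\mu^s\|f\|_{L^p}$. If $v\in H^2$ and $\nu\le1$, then
\[
\|E_\mu N(v)\|\ls\mu^{d/4}\|v\|_{H^1}\big(\cD^{1/2}+\mu^{1/2}\|v\|_{H^1}\big).
\]
\end{lemma}

\begin{proof}
Let $h=E_\mu h$ with $\|h\|=1$. Put $V=\cU h$ and $h'=h-V\cdot\wt T$. By \eqref{diss}, $\|\nabla V\|+\|h'\|_{H^1}\ls\mu^{1/2}$. Since $\cL\wt T_j=0$ and $V$ is slow, we also have
\[
\|\cL h'\|_{H^1}\ls\|\cL h\|_{H^1}+\|\nabla V\|\ls\mu^{1/2}.
\]
Elliptic regularity gives $\|h'\|_{H^3}\ls\mu^{1/2}$. We claim that
\begin{equation}\label{bern}
\|V\|_{L^\infty}\ls\mu^{d/4},\qquad\|\nabla V\|_{L^\infty}+\|h'\|_{W^{1,\infty}}\ls\mu^{d/4+1/2}.
\end{equation}
For $\mu$ bounded away from zero, this is Sobolev's inequality. To treat small $\mu$, note that if $\Pi_\delta f=0$, then the Fourier transform of $\cU f$ vanishes for $|k|\le\delta$. By \eqref{diss}, this implies $\delta^2\|f\|^2\ls\cD(f)$. As $\Pi_\delta$ commutes with $\cL$, we conclude that $h=\Pi_\delta h$ for $\delta=C\mu^{1/2}$. The same holds for $V$ and $h'$, and Lemma \ref{lem_ineq} (iv) gives \eqref{bern}. In particular $\|h\|_{L^\infty}\ls\mu^{d/4}$. The first assertion follows by duality and interpolation.

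For the second assertion, we write
\[
-\la N(v),Mh\ra=\la\cF_3'(v),V\cdot\wt T\ra+\la\cF_3'(v),h'\ra+\la\cF_4'(v)+M(i\Phi\xi,0),h\ra=:I+II+III.
\]
Insert $v=U\cdot\wt T+w$ in $I$. The terms $\int c(x)U_iU_jV_l\,dx$ vanish, exactly as in Lemma \ref{lem_cubic}. Every other term contains $w$, $\nabla U$, or $\nabla V$. Therefore
\[
|I|\ls\|V\|_{L^\infty}\|v\|_{H^1}\cD^{1/2}+\|\nabla V\|_{L^\infty}\|v\|_{H^1}^2.
\]
Moreover, $|II|\ls\|h'\|_{W^{1,\infty}}\|v\|_{H^1}^2$, and Lemma \ref{lem_cubic} gives
\[
|III|\ls\|h\|_{L^\infty}\|v\|\big(\|v\|_{L^4}^2+\|\Phi\|\big)\ls\|h\|_{L^\infty}\|v\|\cD^{1/2}.
\]
We conclude by \eqref{bern}.
\end{proof}

\begin{theorem}\label{thm_decay}
If $\delta_0$ is small enough, then the solution in Theorem \ref{thm_global} satisfies $\|v(t)\|_{H^m}\to0$ as $t\to\infty$ for every $m$. If moreover $v_0\in L^p$ with $1\le p<2$, and $s=\frac d2(\frac1p-\frac12)$, then
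\[
\|v(t)\|_{H^m}\le Ct^{-s}\quad\text{and}\quad\|\nabla U(t)\|+\|w(t)\|_{H^1}\le Ct^{-s-1/2}\quad\text{for }t\ge1,
\]
where $C$ depends on $m$ and $v_0$. No smallness is required in $L^p$.
\end{theorem}

\begin{proof}
The function $n(t)=\|v(t)\|_M$ is nonincreasing and $n\ls\delta_0$. By the spectral theorem, $\cD\ge\mu(n^2-\|E_\mu v\|_M^2)$. We choose $\mu=4/t$ for $t\ge1$. Then \eqref{bounds} gives
\begin{equation}\label{split}
\frac d{dt}(t^4n^2)\le4t^3\|E_{4/t}v(t)\|_M^2.
\end{equation}
For $t'\ge1$, we know from \eqref{bounds} that $\cD(v(t'))^{1/2}\ls(t')^{-1/2}n(t'/2)$ and $\|v(t')\|_{H^1}\ls n(t'/2)$. We also have $\int_0^1\|v\|_{H^1}^2\,dt'\ls\delta_0^2$. Duhamel's formula and Lemma \ref{lem_low} thus yield
\begin{equation}\label{duh}
\|E_{4/t}v(t)\|\ls\|E_{4/t}v_0\|+t^{-d/4}\Big(1+\int_1^t(t')^{-1/2}n(t'/2)^2\,dt'\Big),
\end{equation}
with a constant independent of $v_0$.

\medskip
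$\bullet$ (Convergence) Let $n_\infty=\lim_{t\to\infty}n(t)$. We have $\|E_\mu v_0\|\to0$ as $\mu\to0$, by Lemma \ref{lem_low} and the density of $L^1\cap L^2$. Since $d\ge2$, \eqref{split} and \eqref{duh} imply $n_\infty\ls n_\infty^2\ls\delta_0n_\infty$. Hence $n_\infty=0$ if $\delta_0$ is small.

\medskip
$\bullet$ (Decay rate) Let $v_0\in L^p$. Put $s'=\min\{s,3/8\}$ and $n_*(t)=\sup_{t'\le t}(1+t')^{s'}n(t')$. In \eqref{duh}, we bound one factor $n(t'/2)$ by $C\delta_0$ and the other by means of $n_*$. Since $s\le d/4$, this gives
\[
\|E_{4/t}v(t)\|\le C(v_0)t^{-s}+C\delta_0n_*(t)t^{-s'},
\]
where the second constant is independent of $v_0$ and $p$. Integrating \eqref{split}, we find $n_*(t)\le C(v_0)+C\delta_0n_*(t)$. So $n_*$ is bounded if $\delta_0$ is small. If $s>3/8$, the integral in \eqref{duh} is now bounded, and \eqref{split} gives $n(t)\le C(v_0)t^{-s}$ in this case too.

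\medskip
Finally, Theorem \ref{thm_local} and \eqref{bounds} give $\|v(t)\|_{H^m}\le C\|v(t-t_0)\|_{H^1}\le Cn(t/4)$ for $t\ge1$. The bound on $\nabla U$ and $w$ follows from \eqref{diss} and \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
By Lemma \ref{lem_exist}, small values of $\e>0$ correspond to an interval $1<\lambda<\lambda_*$. Under \eqref{cond}, Theorem \ref{thm_coer} shows that these lattices are coercive if $\lambda_*$ is close enough to $1$. This property does not involve $d$, $\chi$ or $\sigma$. Theorems \ref{thm_global} and \ref{thm_decay} then give the stated conclusions. By Lemma \ref{lem_tri}, condition \eqref{cond} holds for the triangular lattice and for all nearby lattices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr} A. A. Abrikosov, On the magnetic properties of superconductors of the second group, Soviet Phys. JETP 5 (1957), 1174--1182.

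\bibitem{ABN} A. Aftalion, X. Blanc, and F. Nier, Lowest Landau level functional and Bargmann spaces for Bose--Einstein condensates, J. Funct. Anal. 241 (2006), 661--702.

\bibitem{BGT} E. Barany, M. Golubitsky, and J. Turski, Bifurcations with local gauge symmetries in the Ginzburg--Landau equations, Phys. D 56 (1992), 36--56.

\bibitem{Bog} E. B. Bogomolny, The stability of classical solutions, Soviet J. Nuclear Phys. 24 (1976), 449--454.

\bibitem{CKL} Y.-P. Choi, K. Kang, and W. Lee, Global existence and asymptotic stability for the Toner--Tu model of flocking, arXiv preprint, March 2024.

\bibitem{DS} G. Di Fratta and V. V. Slastikov, The triangular Abrikosov constant and the Thomas--Fermi $\Gamma$-limit of rotating Bose--Einstein condensates, arXiv:2611.17543.

\bibitem{GST} P. Germain, V. Schwinte, and L. Thomann, On the stability of the Abrikosov lattice in the lowest Landau level, J. \'Ec. polytech. Math. 12 (2025), 585--640.

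\bibitem{GE} L. P. Gor'kov and G. M. Eliashberg, Generalization of the Ginzburg--Landau equations for non-stationary problems in the case of alloys with paramagnetic impurities, Soviet Phys. JETP 27 (1968), 328--334.

\bibitem{GS} S. Gustafson and I. M. Sigal, The stability of magnetic vortices, Comm. Math. Phys. 212 (2000), 257--275.

\bibitem{Hen} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Lab} R. Labusch, Elastic constants of the fluxoid lattice near the upper critical field, Phys. Status Solidi 32 (1969), 439--442.

\bibitem{MR} B. Melinand and L. M. Rodrigues, Phase sinks and sources around two-dimensional periodic-wave solutions of reaction-diffusion-advection systems, arXiv preprint, 2024.

\bibitem{Odeh} F. Odeh, Existence and bifurcation theorems for the Ginzburg--Landau equations, J. Math. Phys. 8 (1967), 2351--2356.

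\bibitem{OAI} OpenAI, Universal optimality of the triangular lattice, preprint, 2026.

\bibitem{RW} L. M. Rodrigues and A. Wheeler, Nonlinear stability of two-dimensional periodic waves in parabolic systems with conservation laws, arXiv:2508.04023.

\bibitem{Sch} A. Schmid, A time dependent Ginzburg--Landau equation and its application to the problem of resistivity in the mixed state, Phys. Kondens. Mater. 5 (1966), 302--317.

\bibitem{Scho} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier--Stokes equations, Arch. Rational Mech. Anal. 88 (1985), 209--222.

\bibitem{ST1} I. M. Sigal and T. Tzaneteas, Stability of Abrikosov lattices under gauge-periodic perturbations, Nonlinearity 25 (2012), 1187--1210.

\bibitem{ST2} I. M. Sigal and T. Tzaneteas, On stability of Abrikosov vortex lattices, Adv. Math. 326 (2018), 108--199; arXiv:1308.5446.

\bibitem{TS} T. Tzaneteas and I. M. Sigal, On Abrikosov lattice solutions of the Ginzburg--Landau equation, Math. Model. Nat. Phenom. 8 (2013), no. 5, 190--205.

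\bibitem{Ratio} The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability, arXiv:2612.12459.

\bibitem{Rigid} Rigidity of the Abrikosov lattice, arXiv:2612.10083.

\end{thebibliography}

\end{document}
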